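# Sharp rates and regularity thresholds in averaging and diffusion approximation for slow–fast SDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fully coupled, nondegenerate, possibly non-autonomous slow–fast diffusions whose coefficients are $\beta$-Hölder in the slow variable, $0<\beta<1$. We prove that the averaging error has weak order $\beta$ and strong order $\min(\beta,1/2)$. The best known order was $\beta/2$ in both cases. We also prove the central limit theorem and the diffusion approximation for every $\beta>1/2$. Both were known only for differentiable coefficients. The diffusion approximation has order $\beta-1/2$, and its limit has a distributional drift. An explicit example shows that all three orders and both thresholds are optimal.

## 1. Introduction and results

Consider on $\mathbb R^n\times\mathbb R^d$, for $t\in[0,T]$ and $\varepsilon\in(0,1)$, the system

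$$
dX^\varepsilon_t=\varepsilon^{-1}b\,dt+\varepsilon^{-1/2}\sigma\,dW^1_t,\qquad
dY^\varepsilon_t=(F+\varepsilon^{-1/2}H)\,dt+G\,dW^2_t. \tag{1.1}
$$

All coefficients are evaluated at $(t/\varepsilon,X^\varepsilon_t,Y^\varepsilon_t)$. The Brownian motions are independent, and the initial point $(x_0,y_0)$ is fixed. The case $H=0$ is *averaging*. The case of a centered $H\neq0$ is *diffusion approximation*.

### 1.1 Previous results

The theory for smooth coefficients goes back to Khasminskii [Kh], Papanicolaou–Stroock–Varadhan [PSV] and Pardoux–Veretennikov [PV]. For coefficients of class $C^\beta$ in $y$, Röckner, Sun and Xie [RSX] obtained the averaging rates in the table below, which they describe as sharp. Röckner and Xie proved the diffusion approximation [RX1] and the central limit theorem [RX2] for $\beta>1$.

Wang, Xia, Xie and Yang [WXXY] extended the averaging rates and the central limit theorem to non-autonomous systems; see also [SWX]. Xie and Zhang [XZ] recently made the diffusion approximation uniform in time. The exponents in [WXXY] and [XZ] are the same as in the earlier papers.

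| | Previously known | This paper ($0<\beta<1$) |
|---|---|---|
| Weak order of averaging | $\min(\beta/2,1)$ | $\beta$ |
| Strong order of averaging | $\min(\beta/2,1/2)$ | $\min(\beta,1/2)$ |
| Central limit theorem | $\beta>1$ | $\beta>1/2$ |
| Diffusion approximation | $\beta>1$, order $\min(\beta-1,1)/2$ | $\beta>1/2$, order $\beta-1/2$ |

Every entry in the last column is optimal. To my knowledge, every entry is new even for autonomous systems.

### 1.2 Assumptions

Write $\tau\in\mathbb R$ for the fast time and $\langle x\rangle=1+|x|$. For a function $\phi(x)$, let $|\phi|_\gamma$ denote the function $x\mapsto\|\phi\|_{C^\gamma(B_1(x))}$. Fix $0<\alpha\le\beta<1$, where $\alpha$ may be arbitrarily small. A Borel function $f(\tau,x,y)$ belongs to $\mathscr C^\beta$ if, for some $C,m$,

$$
|f(\tau,\cdot,y)|_\alpha\le C\langle x\rangle^m,\qquad |f(\tau,\cdot,y)-f(\tau,\cdot,y')|_\alpha\le C\langle x\rangle^m|y-y'|^\beta .
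$$

This is a mixed Hölder class of the kind used in [RSX, XZ]. No regularity in $\tau$ is required. Put $a=\sigma\sigma^*/2$, $A=GG^*/2$ and $L=L^y=a:\nabla_x^2+b\cdot\nabla_x$. We assume throughout:

* **(A1)** $a,b,A,F,H\in\mathscr C^\beta$.
* **(A2)** $a$ and $A$ are bounded and uniformly positive definite.
* **(A3)** $\sup_{\tau,y}\,x\cdot b(\tau,x,y)\to-\infty$ as $|x|\to\infty$.

Then (1.1) has a weak solution, unique in law, by [SV] and Lemma 2.1 below. Let $P^y_{\tau,\tau'}$ be the transition kernel of $L^y$. Lemma 2.1 also gives the evolution system of measures $\mu^y_\tau=\lim_{\tau_0\to-\infty}P^y_{\tau_0,\tau}(0,\cdot)$. Define

$$
\bar f(\tau,y)=\mu^y_\tau\big(f(\tau,\cdot,y)\big),\qquad \mathcal Sf(\tau,\cdot,y)=\int_\tau^\infty P^y_{\tau,s}(f-\bar f)(s,\cdot,y)\,ds .
$$

* **(A4)** $\bar H=0$. We put $\Phi=\mathcal SH$.

We work in either of two settings.

* **(N)** The time dependence is arbitrary, and $\hat f:=\bar f$.
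* **(P)** The coefficients, and all functions being averaged, are $1$-periodic in $\tau$, and $\hat f(y):=\int_0^1\bar f(\tau,y)\,d\tau$. This includes autonomous systems.

The symbol $\nabla$ without a subscript acts on the slow variable. For non-integer $\gamma$, $C^\gamma$ means $B^\gamma_{\infty,\infty}(\mathbb R^d)$. Fix a smooth even probability density $\rho$ supported in the unit ball, and write $f_\delta(y)=\int\rho(e)f(y-\delta e)\,de$.

### 1.3 Results

Let $\hat Y$ start at $y_0$ and have generator $\hat L=\hat A:\nabla^2+\hat F\cdot\nabla$, with coefficients evaluated at $(t/\varepsilon,y)$. In setting (P), its law does not depend on $\varepsilon$.

**Theorem 1 (averaging).** *Let $H=0$.*

*(a) If $\nabla\varphi\in C^{1+\beta}$, then*
$$\sup_{t\le T}|\mathbb E\varphi(Y^\varepsilon_t)-\mathbb E\varphi(\hat Y_t)|\le C\varepsilon^\beta .$$

*(b) Suppose $G$ is independent of $x$ and uniformly Lipschitz in $y$. In setting (P), suppose it is also independent of $\tau$. Let $d\hat Y=\hat F\,dt+G\,dW^2$. Then for every $p<\infty$,*
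$$\Big\|\sup_{t\le T}|Y^\varepsilon_t-\hat Y_t|\Big\|_{L^p}\le C_p\,\varepsilon^{\min(\beta,1/2)} .$$

*(c) In setting (P), suppose $\beta>1/2$ and $G=G(y)\in C^1_b$. Then, in law in $C([0,T])$ and jointly with $\hat Y$,*
$$\frac{Y^\varepsilon_t-\hat Y_t}{\sqrt\varepsilon}\ \Longrightarrow\ J_t\int_0^tJ_s^{-1}\,\hat\Sigma(\hat Y_s)^{1/2}\,d\widetilde W_s .$$
*Here $\Sigma=2(\nabla_x\mathcal SF)\,a\,(\nabla_x\mathcal SF)^*$, $J_t$ is the $L^2$-derivative of $\hat Y_t$ with respect to $y_0$, and $\widetilde W$ is a Brownian motion independent of $W^2$.*

For general $H$, set
$$A_*=A+\tfrac12(H\otimes\Phi+\Phi\otimes H),\qquad F_*=F+(H\cdot\nabla)\Phi_\delta .$$

**Theorem 2 (diffusion approximation).** *In setting (P), let $\beta>1/2$. As $\delta\to0$, $\hat F_*$ converges in the sense of distributions to some $B\in C^{\beta-1}$. Put $\mathcal L=\hat A_*:\nabla^2+B\cdot\nabla$. For $t\le T$ and $\nabla\varphi\in C^1_b$, the problem*
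$$(\partial_s+\mathcal L)u=0,\qquad u(t)=\varphi \tag{1.2}$$
*has a unique solution with $u-\varphi\in L^\infty([0,t];C^{1+\beta})$.*

*The processes $Y^\varepsilon$ converge in law in $C([0,T])$ to the diffusion $Y$ with generator $\mathcal L$. This is the process, unique in law, with $Y_0=y_0$ and $\mathbb E[\varphi(Y_t)\mid Y_r,\,r\le s]=u(s,Y_s)$ for all such $\varphi$ and all $s\le t$. Moreover,*
$$\sup_{t\le T}|\mathbb E\varphi(Y^\varepsilon_t)-\mathbb E\varphi(Y_t)|\le C\varepsilon^{\beta-1/2}.$$

**Theorem 3 (optimality).** *For every $\beta\in(0,1)$ there are two autonomous systems satisfying (A1)–(A4), with $n=1$, $d=2$ and constant $\sigma,G$, that have the following properties. Let $\varphi(y)=y_2$.*

*(i) The first has $H=0$ and*
$$\limsup_{\varepsilon\to0}\frac{|\mathbb E\varphi(Y^\varepsilon_T)-\mathbb E\varphi(\hat Y_T)|}{\varepsilon^{\beta}}>0,\qquad \limsup_{\varepsilon\to0}\frac{\mathbb E|Y^\varepsilon_T-\hat Y_T|}{\varepsilon^{\min(\beta,1/2)}}>0 .$$
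*If $\beta\le1/2$, then $(Y^\varepsilon_T-\hat Y_T)/\sqrt\varepsilon$ has no limit in law.*

*(ii) For the second, $\limsup_{\varepsilon\to0}\varepsilon^{1/2-\beta}|\mathbb E\varphi(Y^\varepsilon_T)-\mathbb E\varphi(Y_T)|>0$ if $\beta>1/2$. If $\beta\le1/2$, then $Y^\varepsilon_T$ has no limit in law.*

**Scope.** Coefficients that are only jointly Hölder in $(x,y)$, as in [RX1, WXXY], belong to $\mathscr C^{\beta'}$ for every $\beta'<\beta$, by interpolation and after decreasing $\alpha$. For them the thresholds are the same, and the orders hold up to an arbitrarily small loss. Lipschitz coefficients give every order below $1$ in Theorem 1(a) and every order below $1/2$ in Theorem 2. We do not prove these two endpoints. Unlike [WXXY, XZ], we assume uniform ellipticity, and we average in time only in the periodic case.

### 1.4 The idea

Let $\delta=\sqrt\varepsilon$. The method of [RSX, RX1, WXXY] applies Itô's formula to the mollified corrector $(\mathcal Sf)_\delta$ and bounds the residual by its size, $\delta^\beta$. We show that, up to $O(\delta^{2\beta})$, this residual is a superposition of mean-zero bumps of width $\delta$ in $y$. The cancellation is similar to the commutator estimate of Constantin–E–Titi [CET].

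The slow noise smooths out such bumps. The main step, Proposition 4.1, quantifies this with a second corrector acting in both variables. It gains another factor $\delta^\beta$, even though the fast dynamics depend roughly on $y$.

We also use Levi's freezing of coefficients, perturbed test functions [PSV], and Zvonkin's transformation [Zv, FGP]. Improvement of rates by noise is familiar for Euler schemes [DG, JM].

## 2. The frozen fast process

From now on $\delta=\sqrt\varepsilon$, $\ell=1+|\log\delta|$ and $D_x=(\nabla_x,\nabla_x^2)$. We write $f\lesssim r$, or $f=O(r)$, if $|f|\le Cr\langle x\rangle^m$ with $C,m$ independent of $\varepsilon$ and of all variables and parameters. Membership in a function class is likewise uniform.

We call $h$ **regular of size $r$** if $r^{-1}h(\tau,x,\delta y)\in\mathscr C^\beta$. This holds, for instance, if $|h|_\alpha+\delta|\nabla h|_\alpha\lesssim r$. Functions in $\mathscr C^\beta$ are regular of size $1$, and sizes multiply under products.

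Parabolic equations are understood in time-integrated form. We use two classical Schauder estimates for uniformly elliptic operators $\mathcal M$ with no zero-order term and with coefficients that are only measurable in time [Br, Li, KP].

**(S1)** Suppose the coefficients have spatial $C^\alpha$ norm at most $K\ge1$ on $[\tau,\tau+1]\times B_2$, and $(\partial_\tau+\mathcal M)w=-h$ there. Then
$$\|w(\tau)\|_{C^{2+\alpha}(B_1)}\le CK^C\Big(\sup|w|+\sup_s\|h(s)\|_{C^\alpha(B_2)}\Big).$$
The polynomial dependence on $K$ follows by rescaling to cylinders of radius $K^{-1/\alpha}$.

**(S2)** Suppose the coefficients and $h$ lie in $L^\infty([0,T];C^\beta)$, and let $\lambda\ge0$. Then $(\partial_t+\mathcal M-\lambda)w=-h$, $w(T)=0$, has a unique solution satisfying
$$\sup_t\big(\|w\|_{C^{2+\beta}}+\lambda\|w\|_\infty\big)\le C\sup_t\|h\|_{C^\beta},$$
with $C$ independent of $\lambda$.

As usual, truncation, (S2) and (S1) show that the probabilistic representations below solve their Kolmogorov equations.

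**Lemma 2.1.** *Let $V=1+|x|^2$ and $k\ge1$. The frozen process started at $(\tau,x)$ satisfies*
$$\mathbb EV(X_{\tau+s})^k\le C_k+V(x)^{k+4}(s+V(x))^{-4}. \tag{2.1}$$
*So does the fast component of (1.1), in fast time. The measures $\mu^y_\tau$ exist, have uniformly bounded moments of every order, and satisfy $\mu^y_\tau P^y_{\tau,\tau'}=\mu^y_{\tau'}$. If $\phi\lesssim1$, then*
$$P^y_{\tau,\tau+s}\phi-\mu^y_{\tau+s}(\phi)\lesssim(1+s)^{-2}. \tag{2.2}$$

*Proof.* This is a time-inhomogeneous version of Veretennikov's bounds [Ve]. Let $W=V^{k+4}(s+V)^{-4}$. Then
$$kW/V\le\partial_VW\le CW/V,\qquad |\partial_V^2W|\le CW/V^2,\qquad -\partial_sW\le4W/V.$$
For large $|x|$, (A3) therefore gives $(-\partial_s+L)W\le(C+2k\,x\cdot b)W/V\le0$. For the remaining $x$, the left side is at most $C(1+s)^{-4}$. These bounds are uniform in $(\tau,y)$, so Itô's formula gives (2.1).

Let $\nu_s=P^y_{\tau,\tau+s}(x,\cdot)-P^y_{\tau,\tau+s}(x',\cdot)$. Its total variation $\|\nu_s\|$ is nonincreasing, and $|\nu_s|(V^5)\le M:=C(V(x)+V(x'))^5$.

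Suppose $\|\nu_s\|\le p\le2$, and put $s'=s+(M/p)^{1/4}$. By (2.1), $|\nu_{s'}|(V)\le Cp$. Hence $|\nu_{s'}|$ has mass at most $p/8$ outside a fixed ball. If $\|\nu_{s'}\|\ge p/2$, the positive and negative parts of $\nu_{s'}$ each have mass at least $p/8$ in this ball. By the Krylov–Safonov Harnack inequality [KS], the unit-time kernels started in the ball have a common minorant of mass $\theta>0$, with $\theta$ independent of time and of $y$. In either case, $\|\nu_{s'+1}\|\le(1-\theta/4)p$.

Iterating and summing the geometric series of times gives $\|\nu_s\|\le CM(1+s)^{-4}$. By Cauchy–Schwarz and (2.1),
$$|\nu_s(\phi)|\le C(V(x)+V(x'))^m(1+s)^{-2}.$$
Integrating in $x'$ shows that the limit defining $\mu^y_\tau$ exists, and gives the remaining claims. ∎

**Lemma 2.2.**

*(a) Fix $y$ and let $|h|_\alpha\lesssim r$. Then $|\mathcal Sh|_{2+\alpha}\lesssim r$, $\overline{\mathcal Sh}=0$ and $(\partial_\tau+L)\mathcal Sh=\bar h-h$. If $w\lesssim1$ solves $(\partial_\tau+L)w=-h$ on a half-line $[\tau_0,\infty)$, then*
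$$w=\bar w+\mathcal Sh,\qquad \partial_\tau\bar w=-\bar h .$$

*(b) If $|\phi|_\alpha\lesssim1$, then $|(\mu^y_\tau-\mu^{y'}_\tau)(\phi)|\le C|y-y'|^\beta$.*

*(c) If $f\in\mathscr C^\beta$, then $\bar f$, $\mathcal Sf$, $D_x\mathcal Sf$ and $\partial_\tau\mathcal Sf$ lie in $\mathscr C^\beta$. The same holds with "regular of size $r$" in place of "in $\mathscr C^\beta$".*

*Proof.* (a) The first assertions follow from (2.2) and (S1). Itô's formula gives
$$w(\tau)=P_{\tau,N}w(N)+\int_\tau^NP_{\tau,s}h(s)\,ds.$$
Integrating against $\mu_\tau$ gives the formula for $\partial_\tau\bar w$. Subtracting the two identities and letting $N\to\infty$ gives $w-\bar w=\mathcal Sh$.

(b) Let $w(s)=P^{y'}_{s,\tau}\phi$. For $\tau-s\ge2$, (2.2) and (S1) give $D_xw\lesssim(\tau-s)^{-2}$. For $\tau-s\le2$, the moment bounds give $w-\phi(x)\lesssim(\tau-s)^{\alpha/2}$ on the cylinder of radius $\sqrt{\tau-s}/2$ at $(s,x)$. After rescaling, (S1) gives $D_xw\lesssim(\tau-s)^{\alpha/2-1}$. Both bounds are integrable, and Itô's formula yields
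$$(\mu^y_\tau-\mu^{y'}_\tau)(\phi)=\int_{-\infty}^\tau\mu^y_s\big((L^y-L^{y'})w(s)\big)\,ds=O(|y-y'|^\beta).$$

(c) The claim for $\bar f$ follows from (b). The difference $w=\mathcal Sf(y)-\mathcal Sf(y')$ solves $(\partial_\tau+L^y)w=-h$, where
$$h=(f-\bar f)(y)-(f-\bar f)(y')+(L^y-L^{y'})\mathcal Sf(y').$$
Also $\mu^y_\tau(w)=(\mu^{y'}_\tau-\mu^y_\tau)(\mathcal Sf(y'))$. By (a) and (b), $|w|_{2+\alpha}\lesssim|y-y'|^\beta$ in the first case, and $|w|_{2+\alpha}\lesssim r(|y-y'|/\delta)^\beta$ in the second. The equation then gives the claim for $\partial_\tau\mathcal Sf$. ∎

In both settings (N) and (P), the function
$$\mathcal Rf:=\mathcal Sf-\int_0^\tau(\bar f-\hat f)\,ds$$
has the regularity stated in (c) and solves $(\partial_\tau+L)\mathcal Rf=\hat f-f$. Note that $\mathcal RH=\Phi$.

## 3. The residual is an oscillation

The space-time generator of (1.1) in fast time is
$$\mathcal D=\partial_\tau+L+\delta H\cdot\nabla+\delta^2F\cdot\nabla+\delta^2A:\nabla^2 .$$
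Functions of $t$ are regarded as functions of $\tau=t/\varepsilon$. Itô's formula reads
$$d\,\Xi(t/\varepsilon,X^\varepsilon_t,Y^\varepsilon_t)=\delta^{-2}\mathcal D\Xi\,dt+\delta^{-1}\nabla_x\Xi\,\sigma\,dW^1+\nabla\Xi\,G\,dW^2. \tag{3.1}$$

A **dipole** is a function $k(\tau,x,\eta)\in\mathscr C^\beta$ that is supported in $|\eta|\le2$ and satisfies $\int k\,d\eta=0$. We write $g\in\mathrm{Osc}(r)$ if
$$g(\tau,x,y)=r\,\delta^{-d}\int_{\mathbb R^d}k^z\Big(\tau,x,\frac{y-z}\delta\Big)dz+O(r\delta^\beta)$$
for a measurable family of dipoles $k^z$ that is bounded in $\mathscr C^\beta$.

**Lemma 3.1.**

1. *If $c\in\mathscr C^\beta$ and $g\in\mathrm{Osc}(r)$, then $cg\in\mathrm{Osc}(r)$.*
2. *If $h$ and $\delta\nabla h$ are regular of size $r$, then $\delta\nabla h\in\mathrm{Osc}(r)$.*
3. *If $h$ is regular of size $r$, then $h_\delta-h\in\mathrm{Osc}(r)$.*
4. *If $h\in\mathscr C^\beta$, then $h_\delta-h$ and $\delta^2\nabla^2h_\delta$ lie in $\mathrm{Osc}(\delta^\beta)$.*

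*Proof.* For 1, note that $c(\tau,x,z)k^z$ is a dipole, and that $c(y)-c(z)\lesssim\delta^\beta$ when $|y-z|\le2\delta$.

For 2 and 3, put $\tilde h^z(\eta)=\rho(\eta)h(z+\delta\eta)$. Then $h(y)=\delta^{-d}\int\tilde h^z((y-z)/\delta)\,dz$. The dipoles $r^{-1}\nabla\tilde h^z$ represent $\delta\nabla h$. For $|e|\le1$, the dipoles $r^{-1}(\tilde h^z(\cdot+e)-\tilde h^z)$ represent $h(\cdot+\delta e)-h$. Averaging over $e$ gives 3.

For 4, the function $h^e=h-h(\cdot-\delta e)$ is regular of size $\delta^\beta$. Since $\rho$ is even,
$$h_\delta-h=\tfrac12\int\rho(e)\big[h^e(\cdot+\delta e)-h^e\big]\,de,$$
and the preceding construction applies. The last claim is 2 applied to $\delta\nabla h_\delta$. ∎

Call $v(t,y)$ **admissible** if $v\in L^\infty_tC^\beta$ and $\partial_tv\in L^\infty_tC^{\beta-2}$. The second condition means that $\partial_tv=(1-\Delta)h$ for some $h\in L^\infty_tC^\beta$.

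**Lemma 3.2.** *Let $f\in\mathscr C^\beta$, $\Theta=\mathcal Rf$, and let $v$ be admissible. Modulo $\mathrm{Osc}(\delta^\beta)$,*
$$\mathcal D\Theta_\delta\equiv\hat f-f+\delta H\cdot\nabla\Theta_\delta, \tag{3.2}$$
$$\mathcal D(\Theta_\delta v_\delta)\equiv(\hat f-f)v+\delta H\cdot\nabla(\Theta_\delta v_\delta). \tag{3.3}$$

*Proof.* The expression $(\partial_\tau+L)(\Theta_\delta-\Theta)$ is a sum of terms $c\,(h_\delta-h)$, where $c\in\mathscr C^\beta$ and $h$ is $\partial_\tau\Theta$ or an entry of $D_x\Theta$. By Lemmas 2.2(c) and 3.1, it lies in $\mathrm{Osc}(\delta^\beta)$. So does $\delta^2A:\nabla^2\Theta_\delta$, while $\delta^2F\cdot\nabla\Theta_\delta=O(\delta^{1+\beta})$. This proves (3.2).

Writing $\partial_tv=(1-\Delta)h$ gives $\partial_\tau v_\delta=\delta^2(1-\Delta)h_\delta\equiv0$. Hence $\mathcal Dv_\delta\equiv\delta H\cdot\nabla v_\delta$. Also $v_\delta\equiv v$. The cross term in the product rule is $2\delta^2A\nabla\Theta_\delta\cdot\nabla v_\delta=O(\delta^{2\beta})$. Lemma 3.1(1) now gives (3.3). ∎

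## 4. A corrector for oscillations

**Proposition 4.1.** *Let $N\le T/\varepsilon$, and let $g\in\mathrm{Osc}(r)$ for $0\le\tau\le N$. There is a function $U$, locally Lipschitz in $\tau$ and $C^2$ in $(x,y)$, such that*
$$\mathcal DU+g\lesssim r\delta^\beta,\qquad U\lesssim r\big(1+\sqrt{N-\tau}\big),\qquad |\nabla_xU|+\delta|\nabla U|\lesssim r\ell. \tag{4.1}$$

We first treat one dipole, with coefficients frozen at a point $z$. A superscript $z$ on a coefficient or on $\Phi$ means evaluation at $y=z$. Put
$$\omega_j(\eta)=\langle\eta\rangle^{-d-j}\langle\delta\eta\rangle^{-2}.$$
Since $0<\beta<1$,
$$\int\omega_0\le C\ell,\qquad \int\langle\eta\rangle^\beta\omega_0\le C\delta^{-\beta},\qquad \int\langle\eta\rangle^\beta\omega_1\le C. \tag{4.2}$$

**Lemma 4.2.** *For each dipole $k$ and each $z$, there are functions $\Psi(\tau,x,\eta)$ and $q(\tau,\eta)\in\mathbb R^d$ with the following properties. For $0\le\tau\le N$, with $\nabla=\nabla_\eta$,*
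$$(\partial_\tau+L^z+H^z\cdot\nabla+A^z:\nabla^2)\Psi=-k, \tag{4.3}$$
$$\Psi\lesssim\int_0^{N-\tau}(\sqrt{1+s}+|\eta|)^{-d-1}ds,\qquad q\lesssim\omega_0, \tag{4.4}$$
$$\nabla\Psi-q,\ \ \nabla^2\Psi,\ \ \nabla_x\nabla\Psi,\ \ D_x(\Psi-\Phi^z\cdot q),\ \ \partial_\tau q,\ \ \nabla q,\ \ \nabla^2q\ \lesssim\ \omega_1. \tag{4.5}$$

*Proof.* Set $k=0$ for $\tau>N$. Let $(X,\mathcal Y)$ be the diffusion associated with (4.3), started at $(x,\eta)$ at time $\tau$. Define
$$\Psi=\int_0^{N-\tau}K_s\,ds,\qquad K_s=\mathbb E\,k(\tau+s,X_{\tau+s},\mathcal Y_{\tau+s}),$$
and $\Psi=0$ for $\tau\ge N$. Then (4.3) holds for all $\tau\ge0$.

*Step 1: derivatives in $\eta$.* Given the path of $X$, the variable $\mathcal Y_{\tau+s}$ is Gaussian. Its covariance is $\Gamma=2\int_\tau^{\tau+s}A^z\asymp sI$, and its mean is $\eta+\zeta$, where $\zeta=\int_\tau^{\tau+s}H^z$.

We have $\|\zeta\|_{L^p}\lesssim\sqrt s$ for every $p$. For $s\le1$ this follows from (2.1). For $s\ge1$ it follows from Itô's formula for $\Phi^z$.

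Let $\gamma_\Gamma$ be the centered Gaussian density. Since $k$ has mean zero,
$$K_s=\mathbb E\int k(\tau+s,X_{\tau+s},\eta')\big[\gamma_\Gamma(\eta+\zeta-\eta')-\gamma_\Gamma(\eta+\zeta)\big]\,d\eta'.$$
Suppose that $s\ge1$ or $|\eta|\ge4$. Then for $|\eta'|\le2$,
$$1+|\eta|/\sqrt s\le C\big(1+|\eta+\zeta-\eta'|/\sqrt s\big)\big(1+|\zeta|/\sqrt s\big).$$
The mean value theorem, Gaussian bounds and Cauchy–Schwarz give, for all $j,M\ge0$,
$$\nabla^jK_s\lesssim s^{-(d+j+1)/2}(1+|\eta|/\sqrt s)^{-M}.$$
In the remaining range, $K_s\lesssim1$ and $\nabla K_s\lesssim s^{-1/2}$. This proves the bound on $\Psi$ in (4.4).

Since $s\le T/\delta^2$, we have $(1+|\eta|/\sqrt s)^{-2}\le C\langle\delta\eta\rangle^{-2}$. Integration in $s$ therefore gives $\nabla\Psi\lesssim\omega_0$ everywhere, and $\nabla^j\Psi\lesssim\omega_{j-1}$ for $|\eta|\ge4$ and $j\ge1$.

The operator in (4.3) commutes with translations in $\eta$. By taking difference quotients, $\nabla^j\Psi$ solves the homogeneous equation in $|\eta|>4$. Applying (S1) in the variables $(x,\eta)$ gives
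$$|\nabla^j\Psi|_{2+\alpha}\lesssim\omega_{j-1}\qquad(|\eta|\ge6,\ j\ge1). \tag{4.6}$$

*Step 2: derivatives in $x$ for $|\eta|\ge6$.* Here mixing supplies the additional decay. Let $c(\tau,\eta)=\mu^z_\tau(\Psi(\tau,\cdot,\eta))$. For fixed $\eta$,
$$(\partial_\tau+L^z)\Psi=-H^z\cdot\nabla\Psi-A^z:\nabla^2\Psi. \tag{4.7}$$
Apply Lemma 2.2(a) to (4.7) and to its $\eta$-gradient, using (4.6). This gives
$$|\Psi-c|+|\partial_\tau c|\lesssim\omega_0,\qquad |\nabla\Psi-\nabla c|_{2+\alpha}+|\partial_\tau\nabla c|\lesssim\omega_1. \tag{4.8}$$
Since $(\partial_\tau+L^z)\Phi^z=-H^z$,
$$(\partial_\tau+L^z)(\Psi-\Phi^z\cdot\nabla c)=-H^z\cdot\nabla(\Psi-c)-A^z:\nabla^2\Psi-\Phi^z\cdot\partial_\tau\nabla c .$$
The right side is $O(\omega_1)$ in the norm $|\cdot|_\alpha$. By Lemma 2.2(a) again, $D_x(\Psi-\Phi^z\cdot\nabla c)\lesssim\omega_1$.

*Step 3: bounded $\eta$.* Fix $\eta_0$ with $|\eta_0|=6$. By (4.8) and the bound $\nabla\Psi\lesssim1$, the function $\Psi-c(\tau,\eta_0)$ is $O(1)$ for $|\eta|\le9$. It solves (4.3) with an additional bounded source that depends only on $\tau$. By (S1), all first and second spatial derivatives of $\Psi$ are $O(1)$ for $|\eta|\le7$.

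Finally, take $q=\chi\nabla c$, where $\chi(\eta)$ is smooth, vanishes for $|\eta|\le6$ and equals $1$ for $|\eta|\ge7$. Steps 1–3 give (4.4) and (4.5). ∎

**Proof of Proposition 4.1.** We may take $r=1$.

*Step 1: the estimate with a logarithmic loss.* Let $\Psi^z,q^z$ be given by Lemma 4.2 for the dipoles $k^z$ of $g$. Their formulas show that they are measurable in $z$. With $\eta=(y-z)/\delta$, define
$$U^z=\Psi^z(\tau,x,\eta)+\big(\Phi_\delta(\tau,x,y)-\Phi^z(\tau,x)\big)\cdot q^z(\tau,\eta),\qquad U=\delta^{-d}\int U^z\,dz .$$
The bounds (4.2)–(4.5) justify differentiation under the integral and give the last two estimates in (4.1).

The coefficients at $y$ and at $z$ differ by $O(\delta^\beta\langle\eta\rangle^\beta)$. Put $R=\delta^\beta\langle\eta\rangle^\beta\omega_1+\delta\omega_0$. By (4.3)–(4.5),
$$\mathcal D\Psi^z=-k^z+\big[(L^y-L^z)\Phi^z+H-H^z\big]\cdot q^z+O(R).$$
Next, $\Phi_\delta-\Phi^z\lesssim\delta^\beta\langle\eta\rangle^\beta$ and $\delta\nabla\Phi_\delta\lesssim\delta^\beta$. Thus every term in which a derivative falls on $q^z$ is $O(R)$, and
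$$\mathcal D\big[(\Phi_\delta-\Phi^z)\cdot q^z\big]=\big[\mathcal D\Phi_\delta+H^z-(L^y-L^z)\Phi^z\big]\cdot q^z+O(R).$$
Add these identities and integrate in $z$. Since $\int R\,d\eta\le C\delta^\beta$,
$$\mathcal DU+g=E\cdot Q+O(\delta^\beta),\qquad E:=\mathcal D\Phi_\delta+H,\quad Q:=\delta^{-d}\int q^z\,dz. \tag{4.9}$$
Here $Q\lesssim\ell$ and $\delta\nabla Q\lesssim1$. By (3.2),
$$E=E_0+\delta(H\cdot\nabla)\Phi_\delta,\qquad E_0\in\mathrm{Osc}(\delta^\beta).$$
In particular $E\lesssim\delta^\beta$. This proves the proposition with $r\delta^\beta\ell$ in place of $r\delta^\beta$. If $H=0$, then $E=0$ and the proof is already complete.

*Step 2: removing the logarithm.* We claim that
$$E\cdot Q\in\mathrm{Osc}(\delta^{\beta/2}\ell)+O(\delta^\beta). \tag{4.10}$$
For $E_0\cdot Q$, replace $Q(y)$ by $Q(z)$ in the dipole of $E_0$ centered at $z$. This costs $O(\delta^\beta)$ and leaves an element of $\mathrm{Osc}(\delta^\beta\ell)$.

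For the other term, write $\Phi_\delta=\Phi_{\sqrt\delta}+\Phi^\flat$. The smoother part satisfies
$$\delta\partial_i\Phi_{\sqrt\delta}\cdot Q\lesssim\delta^{(1+\beta)/2}\ell\lesssim\delta^\beta.$$
The function $\Phi^\flat$ lies in $\mathscr C^\beta$, and $|\delta^j\nabla^j\Phi^\flat|_\alpha\lesssim\delta^{\beta/2}$ for $j\ge0$. Set
$$\Pi=\delta^{-d}\int\big(\Phi^\flat(y)-\Phi^\flat(z)\big)\cdot q^z\,dz .$$
By (4.2), (4.4) and (4.5), we have $|\delta^j\nabla^j\Pi|_\alpha\lesssim\delta^{\beta/2}\ell$ for $j\le2$, and
$$\delta\partial_i\Phi^\flat\cdot Q=\delta\partial_i\Pi+O\Big(\delta^\beta\int|\eta|^\beta\omega_1\Big)=\delta\partial_i\Pi+O(\delta^\beta).$$
Multiplying by $H_i$ and using parts 1 and 2 of Lemma 3.1 proves (4.10).

Now apply Step 1 to the oscillation in (4.10), and add the resulting corrector to $U$. The new error is $O(\delta^\beta+\delta^{3\beta/2}\ell^2)=O(\delta^\beta)$. The other two bounds in (4.1) are preserved. ∎

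## 5. Proof of Theorem 1

In this section $H=0$. All three parts follow from one expansion.

**Proposition 5.1.** *Let $f\in\mathscr C^\beta$, and let $v$ be admissible on $[0,T']$ with $T'\le T$. Along the solution of (1.1),*
$$\int_0^tv\,(f-\hat f)\,ds=\sqrt\varepsilon\int_0^tv\,\nabla_x\mathcal Sf\,\sigma\,dW^1_s+R_t,\qquad \Big\|\sup_{t\le T'}|R_t|\Big\|_{L^p}\le C_p\,\varepsilon^\beta$$
*for every $p<\infty$.*

*Proof.* By (3.3) and Proposition 4.1 with $r=\delta^\beta$, there is a function $\Xi=(\mathcal Rf)_\delta v_\delta+U$ such that
$$\mathcal D\Xi=(\hat f-f)v+O(\delta^{2\beta}),\qquad \delta^2\Xi\lesssim\delta^{1+\beta},\qquad |\nabla_x\Xi-v\nabla_x\mathcal Sf|+\delta|\nabla\Xi|\lesssim\delta^\beta\ell .$$
Multiply (3.1) by $\delta^2$. By (2.1) and the Burkholder–Davis–Gundy (BDG) inequality, the integral terms in $R$ have norm at most $C(\delta^{2\beta}+\delta^{1+\beta}\ell)\le C\delta^{2\beta}$.

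For the boundary terms, Itô's formula and (2.1) give $\mathbb E\sup_{t\le T}V(X^\varepsilon_t)^k\le C_k/\varepsilon$ for every $k$. Hence $\|\sup_t\langle X^\varepsilon_t\rangle^m\|_{L^p}\le C\delta^{-\kappa}$ for every $\kappa>0$. Take $\kappa=1-\beta$. ∎

**Part (a).** By (S2), applied to $u-\varphi$, we can solve $(\partial_s+\hat L)u=0$, $u(t)=\varphi$. The functions $\nabla u$, $\nabla^2u$ and $\partial_su$ lie in $L^\infty C^\beta$, uniformly in $\varepsilon$ and $t$. So $\nabla u$ and $\nabla^2u$ are admissible. Itô's formula gives
$$\mathbb E\varphi(Y^\varepsilon_t)-\mathbb E\varphi(\hat Y_t)=\mathbb E\int_0^t\big[(A-\hat A):\nabla^2u+(F-\hat F)\cdot\nabla u\big]\,ds .$$
By Proposition 5.1, this is $O(\varepsilon^\beta)$.

**Part (b).** Solve $(\partial_t+\hat L-\lambda)u=-\hat F$, $u(T)=0$. By (S2) and interpolation, $|\nabla u|\le1/2$ for a large $\lambda$ independent of $\varepsilon$. Then $\Lambda(t,y)=y+u(t,y)$ is a uniformly bi-Lipschitz diffeomorphism in $y$, and $\nabla\Lambda$ is admissible. The functions
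$$\tilde F=(\lambda u)\circ\Lambda^{-1},\qquad \tilde G=(\nabla\Lambda\,G)\circ\Lambda^{-1}$$
are uniformly Lipschitz. The process $\hat Z_t=\Lambda(t,\hat Y_t)$ solves $d\hat Z=\tilde F\,dt+\tilde G\,dW^2$. This also shows that $\hat Y$ exists as a unique strong solution.

Put $Z^\varepsilon_t=\Lambda(t,Y^\varepsilon_t)$ and $M^\varepsilon=\int_0^\cdot\nabla_x\mathcal SF\,\sigma\,dW^1$. The equation for $Z^\varepsilon$ contains the additional drift $\nabla\Lambda\,(F-\hat F)$. By Proposition 5.1,
$$Z^\varepsilon_t=\hat Z_0+\int_0^t\tilde F(s,Z^\varepsilon_s)\,ds+\int_0^t\tilde G(s,Z^\varepsilon_s)\,dW^2_s+\sqrt\varepsilon\int_0^t\nabla\Lambda(s,Y^\varepsilon_s)\,dM^\varepsilon_s+R_t. \tag{5.1}$$
The BDG and Gronwall inequalities give $\|\sup_t|Z^\varepsilon_t-\hat Z_t|\|_{L^p}\le C(\sqrt\varepsilon+\varepsilon^\beta)$, which proves (b).

**Part (c).** Now $\Lambda$ does not depend on $\varepsilon$, and $\nabla\tilde F,\nabla\tilde G$ are bounded and continuous in space. Let $K_t$, with $K_0=I$, be the invertible fundamental matrix of the linearized equation for $\hat Z$. Differentiation in the initial point gives
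$$J_t=\nabla\Lambda(t,\hat Y_t)^{-1}K_t\nabla\Lambda(0,y_0).$$

Subtract the equation for $\hat Z$ from (5.1), divide by $\sqrt\varepsilon$, and linearize at $\hat Z$. By (b) and bounded convergence, the linearization errors tend to zero in $L^2(\Omega;C([0,T]))$. So does $R/\sqrt\varepsilon$, because $\beta>1/2$. Since $\langle M^\varepsilon,W^2\rangle=0$, Gronwall's inequality and variation of constants give
$$\frac{Z^\varepsilon_t-\hat Z_t}{\sqrt\varepsilon}=K_t\int_0^tK_s^{-1}\nabla\Lambda(s,\hat Y_s)\,dM^\varepsilon_s+o(1).$$
Therefore, uniformly in $t$ and in probability,
$$\frac{Y^\varepsilon_t-\hat Y_t}{\sqrt\varepsilon}=J_t\int_0^tJ_s^{-1}\,dM^\varepsilon_s+o(1). \tag{5.2}$$

By Lemma 2.2, $\Sigma\in\mathscr C^\beta$. Proposition 5.1 with $v=1$, together with (b), gives
$$\langle M^\varepsilon\rangle_t-\int_0^t\hat\Sigma(\hat Y_s)\,ds\to0\quad\text{in every }L^p.$$
The family $(W^2,\hat Y,J,M^\varepsilon)$ is tight by BDG, and the law of its first three components is fixed. In any limit, $(W^2,M)$ is a continuous martingale with $\langle M,W^2\rangle=0$ and $\langle M\rangle=\int\hat\Sigma(\hat Y)\,ds$.

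On an extension of the space, it follows that $M=\int\hat\Sigma(\hat Y)^{1/2}d\widetilde W$ with $\widetilde W$ independent of $W^2$. This identifies the limit, since $(\hat Y,J)$ is a functional of $W^2$. The martingales $M^\varepsilon$ are bounded in $L^2$, so the stochastic integrals in (5.2) converge jointly by [KuP, Theorem 2.2]. ∎

## 6. Proof of Theorem 2

We use Young's product and the following case of Hairer's reconstruction theorem. Both are proved in [CZ]. Recall that $\beta>1/2$.

**(R)** Suppose $\psi(z,\cdot)$ is bounded in $C^\beta$ and
$$|\psi(z,y)-\psi(z,y')-\psi(z',y)+\psi(z',y')|\le C|z-z'|^\beta|y-y'|^\beta .$$
Then the germ $z\mapsto\partial_i\psi(z,\cdot)$ has a reconstruction $\xi\in C^{\beta-1}$, and
$$|\xi_\delta(z)-\partial_i(\psi(z,\cdot))_\delta(z)|\le C\delta^{2\beta-1}.$$

**(Y)** Multiplication is continuous from $C^\gamma\times C^{\beta-1}$ to $C^{\beta-1}$ when $\gamma>1-\beta$. For $c\in C^\beta$ and $\xi\in C^{\beta-1}$, one has $\|(c\xi)_\delta-c\,\xi_\delta\|_\infty\le C\delta^{2\beta-1}$.

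**Step 1: the limiting coefficients.** By Lemma 2.2, the functions
$$\psi_i(z,y)=\int_0^1\mu^z_\tau\big(H_i(\tau,\cdot,z)\,\Phi(\tau,\cdot,y)\big)\,d\tau$$
satisfy the hypotheses of (R). Let $B$ be $\hat F$ plus the sum of the reconstructions of $\partial_i\psi_i$. Then $B\in C^{\beta-1}$ and
$$\|B_\delta-\hat F_*\|_\infty\le C\delta^{2\beta-1}. \tag{6.1}$$

Also $\hat A_*\in C^\beta$. For $e\in\mathbb R^d$ and $\phi=e\cdot\Phi$,
$$(\partial_\tau+L)\phi^2=-2\phi\,(e\cdot H)+2a\nabla_x\phi\cdot\nabla_x\phi .$$
By Lemma 2.2(a) and periodicity, the left side has zero average over $\mu^y_\tau$ and one period. Hence $\hat A_*\ge\hat A$, so $\hat A_*$ is uniformly elliptic.

**Step 2: equation (1.2).** With $w=u-\varphi$, we must solve $(\partial_s+\mathcal L)w=h$, $w(t)=0$, where $h=-\mathcal L\varphi\in C^{\beta-1}$. We treat all $h\in L^\infty C^{\beta-1}$. Write $\|\cdot\|_\gamma$ for the norm of $L^\infty([s,t];C^\gamma)$.

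For a constant diffusion matrix and no drift, (S2) applied to $(1-\Delta)^{-1/2}w$ gives solvability and $\|w\|_{1+\beta}\le C\|h\|_{\beta-1}$.

In general, fix $\gamma\in(1-\beta,\beta)$. Let $\chi,\tilde\chi$ be cutoffs at a small scale $\varrho$ around $z$, with $\tilde\chi=1$ near the support of $\chi$. Apply the constant-coefficient estimate with matrix $\hat A_*(z)$ to $\chi w$. We have
$$\|\tilde\chi(\hat A_*-\hat A_*(z))\|_{C^\gamma}\le C\varrho^{\beta-\gamma},$$
so (Y) allows us to absorb the second-order error. Taking the supremum over $z$ gives
$$\|w\|_{1+\beta}\le C(\|h\|_{\beta-1}+\|w\|_{1+\gamma}).$$
By interpolation, $\|w\|_{1+\gamma}$ may be replaced by $\|w\|_{\beta-1}$. The equation bounds this by
$$C\int_s^t\big(\|h(r)\|_{C^{\beta-1}}+\|w(r)\|_{C^{1+\beta}}\big)\,dr.$$
Gronwall's inequality gives $\|w\|_{1+\beta}\le C\|h\|_{\beta-1}$. The method of continuity then gives existence and uniqueness. In particular, $\partial_su\in L^\infty C^{\beta-1}$, and $v=\nabla u$ is admissible.

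Mollify (1.2) and use (Y), (6.1), $v-v_\delta=O(\delta^\beta)$ and $B_\delta=O(\delta^{\beta-1})$. This gives
$$\partial_su_\delta+\hat F_*\cdot v_\delta+\hat A_*:\nabla v_\delta=O(\delta^{2\beta-1}). \tag{6.2}$$

**Step 3: the perturbed test function.** Let $\Xi_1=\Phi_\delta\cdot v_\delta$. We have
$$\mathcal Du_\delta=\delta H\cdot v_\delta+\delta^2(\partial_su_\delta+F\cdot v_\delta+A:\nabla v_\delta).$$
Apply (3.3) with $f=H$. Since $v_\delta-v\in\mathrm{Osc}(\delta^\beta)$ and $(\Phi_\delta-\Phi)\nabla v_\delta=O(\delta^{2\beta-1})$, we obtain
$$\mathcal D(u_\delta+\delta\Xi_1)\in\delta^2\big(\partial_su_\delta+F_*\cdot v_\delta+A_*:\nabla v_\delta\big)+\mathrm{Osc}(\delta^{1+\beta}). \tag{6.3}$$

Put $r=\delta^{\beta-1}$. The function $F_*$ is regular of size $r$, and $A_*\in\mathscr C^\beta$. Define
$$\Xi_2=(\mathcal RF_*)_\delta\cdot v_\delta+(\mathcal RA_*)_\delta:\nabla v_\delta .$$
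We compute $\mathcal D\Xi_2$ using Lemmas 2.2(c) and 3.1.

* Every $\delta^j\nabla^j\Xi_2$ is regular of size $r$. Hence $(\delta H\cdot\nabla+\delta^2F\cdot\nabla+\delta^2A:\nabla^2)\Xi_2\in\mathrm{Osc}(r)$.
* We have $(\partial_\tau+L)(\mathcal RF_*)_\delta\in\hat F_*-F_*+\mathrm{Osc}(r)$. Its multiplier $v_\delta$ lies in $\mathscr C^\beta$.
* We have $(\partial_\tau+L)(\mathcal RA_*)_\delta=\hat A_*-A_*+O(\delta^\beta)$. Its multiplier $\nabla v_\delta$ is $O(r)$.
* By admissibility, $\delta^j\nabla^j\partial_\tau v_\delta=O(\delta^\beta)$ for all $j\ge0$. Hence $(\mathcal RF_*)_\delta\cdot\partial_\tau v_\delta=O(r\delta^\beta)$. Also $\nabla\partial_\tau v_\delta=\delta\nabla(\delta^{-1}\partial_\tau v_\delta)\in\mathrm{Osc}(r)$, and its multiplier $(\mathcal RA_*)_\delta$ lies in $\mathscr C^\beta$.

Therefore
$$\mathcal D\Xi_2\in(\hat F_*-F_*)\cdot v_\delta+(\hat A_*-A_*):\nabla v_\delta+\mathrm{Osc}(r).$$
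Together with (6.2) and (6.3), this shows that $\mathcal D(u_\delta+\delta\Xi_1+\delta^2\Xi_2)\in\mathrm{Osc}(\delta^{1+\beta})$.

Let $U$ be the corrector of Proposition 4.1 with $N=t/\varepsilon$, and put $\Xi=u_\delta+\delta\Xi_1+\delta^2\Xi_2+U$. At slow time $s\le t$,
$$\delta^{-2}\mathcal D\Xi\lesssim\delta^{2\beta-1},\qquad \Xi-u\lesssim\delta+\delta^\beta\sqrt{t-s},\qquad \delta^{-1}|\nabla_x\Xi|+|\nabla\Xi|\lesssim1 .$$
By (3.1) and (2.1), there is a martingale $M$ such that
$$\varphi(Y^\varepsilon_t)-u(s,Y^\varepsilon_s)=M_t-M_s+R_{s,t}, \tag{6.4}$$
where
$$\|M_t-M_s\|_{L^p}\le C\sqrt{t-s},\qquad \|R_{s,t}\|_{L^p}\le C\big(\delta+\delta^{2\beta-1}\sqrt{t-s}\big).$$

**Step 4: convergence.** Take $\varphi(y)=y_i$. For $\varrho\le1$, we have $|u-u_\varrho|\le C\varrho$ and $|\partial_su_\varrho|\le C/\varrho$. Choosing $\varrho=\min(1,\sqrt{t-s})$ gives $|u(s,y)-y_i|\le C\sqrt{t-s}$.

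Thus (6.4) gives $\|Y^\varepsilon_t-Y^\varepsilon_s\|_{L^p}\le C\sqrt{t-s}$ for $t-s\ge\varepsilon$. For $t-s\le\varepsilon$, the same bound follows directly from (1.1). Hence the laws of $Y^\varepsilon$ are tight.

For general $\varphi$, multiply (6.4) by a bounded continuous functional of the path up to time $s$, take expectations, and pass to the limit. Every limit point satisfies $\mathbb E[\varphi(Y_t)\mid Y_r,\,r\le s]=u(s,Y_s)$. These identities determine the finite-dimensional distributions by induction, so the limit is unique. Taking expectations in (6.4) with $s=0$ gives the rate $\delta^{2\beta-1}=\varepsilon^{\beta-1/2}$. ∎

## 7. Proof of Theorem 3

Let $N_k=2^{k^2}$ and
$$g(r)=\sum_{k\ge1}N_k^{-\beta}\sin(N_kr).$$
This lacunary series belongs to $C^\beta$. Start at the origin and take
$$b=g(y_1)-x,\qquad \sigma=\sqrt2,\qquad G=\sqrt2\,I,\qquad h(x,y)=g(y_1)\,(x-g(y_1)).$$
Then $\mu^y=\mathcal N(g(y_1),1)$, $\bar h=0$ and $\mathcal Sh=h$. The first system has $F=(0,h)$ and $H=0$. The second has $F=0$ and $H=(0,h)$. Both satisfy (A1)–(A4).

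In both systems, the first slow coordinate $S$ is $\sqrt2$ times a standard Brownian motion. Put $I^\varepsilon=\int_0^Th(X^\varepsilon_t,Y^\varepsilon_t)\,dt$. Then, for the first and second system respectively,
$$Y^\varepsilon_T-\hat Y_T=(0,I^\varepsilon),\qquad Y^\varepsilon_T=\sqrt2\,W^2_T+(0,I^\varepsilon/\sqrt\varepsilon). \tag{7.1}$$

Write $X^\varepsilon=m+\xi$, where $\varepsilon\dot m=g(S)-m$ and $m_0=0$. The process $\xi$ is a centered Ornstein–Uhlenbeck process independent of $S$, with $|\mathbb E\xi_s\xi_t|\le e^{-|t-s|/\varepsilon}$. Since
$$g(S)(m-g(S))=-(m-g(S))^2-\varepsilon m\dot m,$$
we have
$$I^\varepsilon=\int_0^Tg(S_t)\xi_t\,dt-\int_0^T(m_t-g(S_t))^2\,dt-\frac\varepsilon2m_T^2. \tag{7.2}$$
The first term has mean zero and variance $O(\varepsilon)$. The last term is $O(\varepsilon)$.

To evaluate the middle term, fix $\theta>0$ and take $\varepsilon=\theta N_k^{-2}$. Since $g(0)=0$,
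$$m_t-g(S_t)=\int_0^\infty e^{-s}\big[g(S_{(t-\varepsilon s)^+})-g(S_t)\big]\,ds .$$
This expression is linear in $g$, and its $L^2$ norm is at most $C\min(\|g\|_\infty,\sqrt\varepsilon\|g'\|_\infty)$. Use the first bound for the modes above $k$ and the second for the modes below $k$. Together they contribute $o(N_k^{-\beta})$.

By Brownian scaling, the $k$-th mode contributes $N_k^{-\beta}D(N_k^2t)$, where
$$D(t)=\int_0^\infty e^{-s}\sin S'_{(t-\theta s)^+}\,ds-\sin S'_t$$
and $S'$ has the same law as $S$. Brownian motion modulo $2\pi$ is mixing, and $\sin S'$ has stationary covariance $\frac12e^{-|t|}$. The time average of $D^2$ therefore converges in $L^1$ to
$$\frac1{2(1+\theta)}-\frac{1}{1+\theta}+\frac12=\frac\theta{2(1+\theta)} .$$
Consequently, along $\varepsilon=\theta N_k^{-2}$,
$$\varepsilon^{-\beta}\int_0^T(m_t-g(S_t))^2\,dt\ \xrightarrow{L^1}\ c(\theta):=\frac{T\theta^{1-\beta}}{2(1+\theta)},\qquad \varepsilon^{-\beta}\,\mathbb EI^\varepsilon\to-c(\theta). \tag{7.3}$$

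This proves the weak lower bound in (i), and the strong lower bound when $\beta\le1/2$. The remaining claims split into three cases.

* **$\beta>1/2$.** The strong lower bound follows from Theorem 1(c), since $J=I$ and $\hat\Sigma_{22}=2g^2\not\equiv0$. In the second system, $(H\cdot\nabla)\Phi_\delta=h\,\partial_{y_2}\Phi_\delta=0$. Hence $B=0$ and $\mathbb E\varphi(Y_T)=0$. The lower bound in (ii) follows from (7.1) and (7.3).

* **$\beta=1/2$.** By Theorem 1(b), $I^\varepsilon/\sqrt\varepsilon$ is bounded in $L^2$. Convergence in law, in (i) or in (ii), would therefore force its mean to converge. By (7.3), the mean has the subsequential limits $-c(\theta)$, which depend on $\theta$.

* **$\beta<1/2$.** By (7.2) and (7.3), $I^\varepsilon/\sqrt\varepsilon\to-\infty$ in probability along $\varepsilon=N_k^{-2}$. The families in (i) and (ii) are not even tight. ∎
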